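\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\GOE}{\mathsf{GOE}}
\newcommand{\SDP}{\mathsf{SDP}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bA}{\bm{A}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bSigma}{\bm{\Sigma}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
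\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\hu}{\widehat{\bm{u}}}

\title{The Integrality Gap for Non-Negative Principal Component Analysis by Shuffling Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bandeira, Kunisky, and Wein (2020) showed that the natural semidefinite programming (SDP) relaxation of non-negative principal component analysis has value tending to 2 on a matrix $\bW$ from the Gaussian orthogonal ensemble (GOE), so that it gains nothing asymptotically over the spectral bound.
Their proof rests on a concentration inequality for the entries of a random projection matrix.
We give a short proof that needs no such estimate.
Permuting the eigenvalues of $\bW$ produces another GOE matrix, and we obtain a nearly optimal solution of the SDP from an average of these matrices.
The only entrywise bound required is then that the largest entry of $\bW$ itself tends to zero.
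We also simplify the analysis of the same authors' reduction from the spiked Wishart model, removing its dependence on the spectral theory of sample covariance matrices.
\end{abstract}

\section{Introduction}

When the leading principal component of a symmetric matrix $\bW \in \RR^{n \times n}$ is known in advance to have non-negative coordinates, it is natural to estimate it by solving the problem of \emph{non-negative PCA},
\begin{equation}
    \lambda^+(\bW) := \max_{\substack{\|\bx\| = 1 \\ \bx \geq 0}} \bx^\top \bW \bx.
\end{equation}
This problem is hard in the worst case, but it has the tractable relaxation
\begin{equation}
    \SDP(\bW) := \max_{\substack{\bX \succeq 0 \\ \bX \geq 0 \\ \Tr(\bX) = 1}} \la \bW, \bX \ra,
    \qquad
    \lambda^+(\bW) \leq \SDP(\bW) \leq \lambda_{\max}(\bW).
\end{equation}
Here $\succeq 0$ denotes positive semidefiniteness and $\geq 0$ denotes entrywise non-negativity.

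We study these quantities for $\bW$ drawn from the \emph{Gaussian orthogonal ensemble} $\GOE(n)$, in which the entries on and above the diagonal are independent, with $W_{ii} \sim \sN(0, \frac{2}{n})$ and $W_{ij} \sim \sN(0, \frac{1}{n})$ for $i < j$.\footnote{This is the usual normalization, under which $\lambda_{\max}(\bW) \to 2$. The two variances are interchanged, evidently by a misprint, in the introduction of the arXiv version of \cite{BKW22}.}
Montanari and Richard \cite{MR16} proved that $\lambda^+(\bW) \to \sqrt{2}$ in this model.
They also proposed the relaxation, and whether its value has the same limit became Open Problem~9.5 of \cite{Ban15}.
Bandeira, Kunisky, and Wein \cite{BKW22} answered in the negative with two results.
\begin{enumerate}
    \item Their main theorem is that $\SDP(\bW) \to 2$ in probability.
    \item They also show that any algorithm certifying a bound $\lambda^+(\bW) \leq 2 - \varepsilon$ would solve a hypothesis testing problem that is conjectured to be hard.
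\end{enumerate}

The proof of the first result in \cite{BKW22}, the only earlier one we know of, starts from the projection onto the top $\delta n$ eigenvectors of $\bW$, as Montanari and Sen \cite{MS16} did for the MaxCut relaxation.
A multiple of the all-ones matrix is then added to make the entries non-negative.
The work lies in showing that a small multiple suffices.
This is done with a concentration inequality from \cite{KB21}, whose proof applies Gram--Schmidt orthogonalization to a pair of Gaussian vectors, writes an entry of the projection as a ratio of their norms and inner products, and controls each of these with $\chi^2$ tail bounds.

We keep the idea of correcting a positive semidefinite matrix with the all-ones matrix, but we apply it to a matrix whose off-diagonal entries are small \emph{by construction}.
Up to a multiple of the identity, this matrix is an average of copies of $\bW$ with shuffled eigenvalues, and each copy is again a GOE matrix.
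The triangle inequality thus takes the place of the concentration inequality, and no eigenvector or projection has to be estimated.

\subsection{Organization}

Section~\ref{sec:sdp} contains the complete proof that $\SDP(\bW) \to 2$.
Section~\ref{sec:reduction}, which is not needed for that proof, gives a simpler analysis of the reduction behind the second result.
We write $\|\bM\|$ for the operator norm, $|\bM|_\infty := \max_{i,j} |M_{ij}|$ for the largest entry in absolute value, and $\bJ$ for the all-ones matrix.
Limits of random variables are in probability as $n \to \infty$, and \emph{with high probability} means with probability tending to 1.

\section{Value of the Semidefinite Program}
\label{sec:sdp}

Our goal in this section is a new proof of the main theorem of \cite{BKW22}.

\begin{theorem}
    \label{thm:sdp}
    Let $\bW \sim \GOE(n)$. For every $\varepsilon > 0$, with high probability $2 - \varepsilon \leq \SDP(\bW) \leq 2 + \varepsilon$.
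\end{theorem}

We use only the following textbook facts about the GOE, which the original proof also relies on.

\begin{proposition}[{\cite[Sections 2.1 and 2.5]{AGZ10}}]
    \label{prop:goe}
    Let $\bW \sim \GOE(n)$ have eigenvalues $\lambda_1 \leq \cdots \leq \lambda_n$.
    \begin{enumerate}
        \item[(a)] \emph{(Orthogonal invariance.)} We may write $\bW = \sum_{i} \lambda_i \bv_i \bv_i^\top$, where $(\bv_1, \dots, \bv_n)$ is a uniformly random orthonormal basis independent of the eigenvalues.
        \item[(b)] \emph{(Semicircle law.)} For each $t \in (-2, 2)$, the fraction of eigenvalues exceeding $t$ converges to $\frac{1}{2\pi}\int_t^2 \sqrt{4 - x^2}\,dx > 0$.
        \item[(c)] \emph{(Norm.)} $\|\bW\| \to 2$.
    \end{enumerate}
\end{proposition}

The idea is as follows.
The matrix $\bW - \lambda_1 \bI + |\bW|_\infty \bJ$ is always positive semidefinite and entrywise non-negative, and its last term is negligible.
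It is a poor solution only because its trace is spread over the whole spectrum of $\bW$.
If we first average over all orderings of the lower eigenvalues, then these become equal, and subtracting a multiple of $\bI$ removes them all at once.

\begin{proof}[Proof of Theorem~\ref{thm:sdp}]
    The upper bound follows from $\SDP(\bW) \leq \|\bW\|$ and (c).

    For the lower bound, fix $t \in (0, 2)$ and write $\bW$ as in (a).
    Let $\lambda_1, \dots, \lambda_k$ be the eigenvalues that are at most $t$, and let $b \leq t$ be their mean (set $b = t$ if $k = 0$).
    For each permutation $\pi$ of $\{1, \dots, n\}$ that fixes all $i > k$, let
    \[
        \bW_\pi := \sum_{i = 1}^n \lambda_{\pi(i)} \bv_i \bv_i^\top.
    \]
    Reordering a uniformly random basis does not change its law.
    So, conditionally on the eigenvalues, each $\bW_\pi$ has the same law as $\bW$.
    Averaging over these $k!$ permutations, define
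    \begin{equation}
        \label{eq:witness}
        \bA := \frac{1}{k!}\sum_\pi \bW_\pi - b\bI = \sum_{i > k} (\lambda_i - b)\, \bv_i \bv_i^\top,
        \qquad
        m := \frac{1}{k!}\sum_\pi |\bW_\pi|_\infty.
    \end{equation}

    The first formula for $\bA$ shows that its off-diagonal entries are at least $-m$.
    The second shows that $\bA \succeq 0$ and $\la \bW, \bA \ra \geq t \Tr(\bA)$, because $\lambda_i > t \geq b$ for $i > k$.
    Hence $\bA + m\bJ$ is positive semidefinite and entrywise non-negative.
    Dividing it by its trace, which is almost surely positive, gives a feasible point, and so
    \begin{equation}
        \label{eq:lower}
        \SDP(\bW) \geq \frac{\la \bW, \bA + m\bJ \ra}{\Tr(\bA + m\bJ)} \geq \frac{t \Tr(\bA) - mn\|\bW\|}{\Tr(\bA) + mn}.
    \end{equation}

    It remains to see that $mn$ is negligible compared to $\Tr(\bA)$.
    By the equality of laws above,
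    \[
        \EE\, m = \EE\, |\bW|_\infty \leq \Big(\sum_{i, j} \EE\, W_{ij}^6\Big)^{1/6} \leq \Big(\frac{120}{n}\Big)^{1/6},
    \]
    so $m \to 0$.
    On the other hand, each eigenvalue exceeding $(2 + t)/2$ contributes at least $(2 - t)/2$ to $\Tr(\bA)$.
    By (b), there is therefore a constant $c_t > 0$ such that $\Tr(\bA) \geq c_t n$ with high probability.
    Using (c), we conclude that the right-hand side of \eqref{eq:lower} converges to $t$.
    Taking $t > 2 - \varepsilon$ finishes the proof.
\end{proof}

\noindent
Comparing a rotation-invariant random matrix with a Gaussian one by averaging and convexity is a classical device, going back to Marcus and Pisier \cite{MP81}.
Its closest appearances that we know of are Wagner's comparison of random reflections with the GOE \cite{Wag06} and Tropp's comparison of random orthonormal frames with Gaussian matrices \cite{Tro12}, whose proof also averages over permutations.
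We use none of these results.
What is new here is to shuffle only the lower part of the spectrum, so that the average is itself the main term of the SDP solution.

\section{Reduction from Testing to Certification}
\label{sec:reduction}

We begin by recalling the setting of the second result of \cite{BKW22}.

\begin{definition}[Certification]
    An algorithm \emph{certifies} the bound $\lambda^+(\bW) \leq K$ if its output $c(\bW)$ is at least $\lambda^+(\bW)$ on every symmetric input, and is at most $K$ with high probability when $\bW \sim \GOE(n)$.
\end{definition}

\begin{definition}[Spiked Wishart model with centered Bernoulli prior]
    Fix $\gamma > 0$, $\beta > -1$, and $\rho \in (0, 1)$, and let $N = N(n)$ satisfy $n/N \to \gamma$.
    We observe $\by_1, \dots, \by_N \in \RR^n$ from one of two distributions.
    \begin{itemize}
        \item Under $\QQ$, the $\by_i$ are independent standard Gaussian vectors.
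        \item Under $\PP$, a hidden vector $\bu$ has independent coordinates, equal to $\sqrt{(1 - \rho)/(\rho n)}$ with probability $\rho$ and to $-\sqrt{\rho/((1 - \rho) n)}$ otherwise.
        Given $\bu$, the $\by_i$ are independent with law $\sN(\bm 0, \bSigma)$ for $\bSigma := \bI + \beta \bu\bu^\top$, unless $\beta\|\bu\|^2 \leq -1$, in which case they are all zero.
    \end{itemize}
    A test achieves \emph{strong detection} if its error probability tends to zero under both $\PP$ and $\QQ$.
\end{definition}

\noindent
When $\beta^2 < \gamma$, strong detection is conjectured to be impossible in time $\exp(O(n^{1 - \eta}))$ for any $\eta > 0$, on the evidence of low-degree polynomial lower bounds \cite{BKW20}.
The parameters in the next theorem lie in this regime.

\begin{theorem}[\cite{BKW22}]
    \label{thm:reduction}
    Let $\varepsilon > 0$, and suppose that an algorithm running in time $T(n)$ certifies $\lambda^+(\bW) \leq 2 - \varepsilon$.
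    Then, for some $\gamma > 1$, $\beta \in (-1, 0)$, and $\rho \in (0, 1)$ depending on $\varepsilon$, strong detection is possible in time $T(n) + \mathsf{poly}(n)$.
\end{theorem}

\noindent
The test below and the choice of prior are those of \cite{BKW22}, which builds on \cite{BKW20}.
The original analysis uses the theorem of Baik and Silverstein \cite{BS06} to locate the smallest nonzero eigenvalue of the spiked sample covariance matrix.
We instead write down a vector that is close to the spike and exactly orthogonal to the samples.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
    We may assume $\varepsilon < 1$.
    Let $V$ be the span of the samples, and answer $\PP$ if $\dim V < N$.
    Otherwise, draw uniformly random orthonormal bases $\bv_1, \dots, \bv_N$ of $V$ and $\bv_{N + 1}, \dots, \bv_n$ of $V^\perp$, along with the eigenvalues $\lambda_1 \leq \cdots \leq \lambda_n$ of an independent GOE matrix.
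    Form $\bW := \sum_i \lambda_i \bv_i \bv_i^\top$, and answer $\QQ$ exactly when $c(\bW) \leq 2 - \varepsilon$.
    Under $\QQ$ the whole basis is uniformly random, so $\bW \sim \GOE(n)$ by Proposition~\ref{prop:goe}(a), and the test is correct with high probability.

    Under $\PP$ we have $\|\bu\| \to 1$, so we may work on the event that $\bSigma$ is positive definite.
    Write $\by_i = \bSigma^{1/2}\bg_i$ for independent standard Gaussian vectors $\bg_i$, independent of $\bu$.
    Set $\hu := \bu/\|\bu\|$ and $s := (1 + \beta\|\bu\|^2)^{1/2}$.
    Let $\bw$ be the projection of $\hu$ onto $\{\bg_1, \dots, \bg_N\}^\perp$, and let $a := \|\bw\|^2 = \la \bw, \hu \ra$.
    By rotation invariance, $a$ has the law of $\sum_{i \leq n - N} \xi_i^2 / \sum_{i \leq n} \xi_i^2$ for independent standard Gaussians $\xi_i$, so $a \to 1 - 1/\gamma$.
    The vector
    \[
        \frac{s}{a}\,\bSigma^{-1/2}\bw = \hu + \frac{s}{a}\,(\bw - a\hu)
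    \]
    is orthogonal to every $\by_i$.
    Since $\|\bw - a\hu\| \leq 1$, this gives $\dist(\hu, V^\perp) \leq s/a$.

    Let $\bz \geq 0$ be the unit vector that is constant on $\{i : u_i > 0\}$ and zero elsewhere.
    The law of large numbers gives $\la \bz, \hu \ra \to \sqrt{1 - \rho}$, so the limit of $\|\bz - \hu\|^2$ is at most $2\rho$.
    Thus
    \begin{equation}
        \label{eq:dist}
        d := \dist(\bz, V^\perp) \leq \sqrt{2\rho} + \frac{\gamma\sqrt{1 + \beta}}{\gamma - 1} + o(1)
    \end{equation}
    with high probability.
    Splitting $\bz$ into its components in $V^\perp$ and $V$, we find
    \[
        c(\bW) \geq \bz^\top \bW \bz \geq \lambda_{N + 1}(1 - d^2) + \lambda_1 d^2 \geq \lambda_{N + 1} - 2\|\bW\|\, d^2.
    \]
    By Proposition~\ref{prop:goe}(b), we may fix $\gamma > 1$ so that $\lambda_{N + 1} > 2 - \varepsilon/2$ with high probability.
    By \eqref{eq:dist}, we may then fix $\rho$ near 0 and $\beta$ near $-1$ so that $d^2 \leq \varepsilon/10$ with high probability.
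    Since also $\|\bW\| \leq 5/2$ with high probability by Proposition~\ref{prop:goe}(c), we get $c(\bW) > 2 - \varepsilon$, and the test answers $\PP$.
\end{proof}

\begin{thebibliography}{BKW22}

\bibitem[AGZ10]{AGZ10}
G.~W. Anderson, A.~Guionnet, and O.~Zeitouni.
\newblock \emph{An Introduction to Random Matrices}.
\newblock Cambridge University Press, 2010.

\bibitem[Ban15]{Ban15}
A.~S. Bandeira.
\newblock Ten lectures and forty-two open problems in the mathematics of data science.
\newblock Lecture notes, MIT, 2015.

\bibitem[BKW20]{BKW20}
A.~S. Bandeira, D.~Kunisky, and A.~S. Wein.
\newblock Computational hardness of certifying bounds on constrained PCA problems.
\newblock In \emph{Innovations in Theoretical Computer Science (ITCS)}, 2020. arXiv:1902.07324.

\bibitem[BKW22]{BKW22}
A.~S. Bandeira, D.~Kunisky, and A.~S. Wein.
\newblock Average-case integrality gap for non-negative principal component analysis.
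\newblock In \emph{Mathematical and Scientific Machine Learning}, PMLR 145:153--171, 2022. arXiv:2012.02243 (December 2020).

\bibitem[BS06]{BS06}
J.~Baik and J.~W. Silverstein.
\newblock Eigenvalues of large sample covariance matrices of spiked population models.
\newblock \emph{Journal of Multivariate Analysis}, 97, 2006.

\bibitem[KB21]{KB21}
D.~Kunisky and A.~S. Bandeira.
\newblock A tight degree 4 sum-of-squares lower bound for the Sherrington--Kirkpatrick Hamiltonian.
\newblock \emph{Mathematical Programming}, 190, 2021. arXiv:1907.11686.

\bibitem[MP81]{MP81}
M.~B. Marcus and G.~Pisier.
\newblock \emph{Random Fourier Series with Applications to Harmonic Analysis}.
\newblock Princeton University Press, 1981.

\bibitem[MR16]{MR16}
A.~Montanari and E.~Richard.
\newblock Non-negative principal component analysis: message passing algorithms and sharp asymptotics.
\newblock \emph{IEEE Transactions on Information Theory}, 62, 2016. arXiv:1406.4775.

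\bibitem[MS16]{MS16}
A.~Montanari and S.~Sen.
\newblock Semidefinite programs on sparse random graphs and their application to community detection.
\newblock In \emph{Symposium on Theory of Computing (STOC)}, 2016.

\bibitem[Tro12]{Tro12}
J.~A. Tropp.
\newblock A comparison principle for functions of a uniformly random subspace.
\newblock \emph{Probability Theory and Related Fields}, 153, 2012. arXiv:1102.0534.

\bibitem[Wag06]{Wag06}
R.~Wagner.
\newblock On the relation between the Gaussian orthogonal ensemble and reflections, or a self-adjoint version of the Marcus--Pisier inequality.
\newblock \emph{Canadian Mathematical Bulletin}, 49, 2006.

\end{thebibliography}

\end{document}
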